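\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\rp}{\mathbb{R}P^2}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}\newcommand{\KK}{\mathbf{K}}
\DeclareMathOperator{\Wh}{Wh}\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Conf}{UConf}
\DeclareMathOperator*{\colim}{colim}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{The algebraic $K$-theory of the braid groups of the real projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For every $n\geq 3$, we compute the ranks of all the algebraic $K$-groups of $\Z[B_n(\rp)]$. We determine the lower $K$-groups after inverting $n(n-1)$, in terms of those of cyclic groups. Integrally, we show that $K_{-1}$ has no odd torsion and that, for $n\geq 4$, neither $\widetilde K_0$ nor the Whitehead group is finitely generated. Using maximal finite subgroups that are not abstractly maximal, we also prove that for a set of $n$ of density one, some finitely generated projective $\Z[B_n(\rp)]$-module does not become stably free over $\Q[B_n(\rp)]$.
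\end{abstract}

\section{Introduction}

One reason for studying the finite subgroups of a surface braid group is that they govern the algebraic $K$-theory of its group ring, see~\cite{GJ1}. For the braid groups $B_n(\rp)$ of the projective plane, the lower $K$-groups were described by Guaschi and Juan-Pineda in the case $n=3$, where the group is an amalgam of two finite groups~\cite{GJ2}. The sphere braid group on four strings is treated in~\cite{GJM}. In this paper we consider $B_n(\rp)$ for an arbitrary number of strings.

Throughout, $n\geq 3$ and $G=B_n(\rp)$. The following facts are due to Gon\c{c}alves and Guaschi.

\begin{prop}[{see \cite[Section~1]{GG}}]\label{prop:known}
The group $G$ has an element of order $d$ if and only if $d$ divides $4n$ or $4(n-1)$. The full twist is its only element of order $2$, and the quotient of $G$ by the full twist is the mapping class group of $\rp$ with $n$ marked points.
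\end{prop}

In particular, the order of every finite subgroup of $G$ is invertible in the ring $\Lambda=\Z[1/n(n-1)]$. Our formul\ae\ involve the following groups and integers.

\begin{defn}\label{def:b}
Let $d\geq 3$.

(a) Let $\Phi_j(d)$ be the quotient of $K_j(\Z[\Z_d])\otimes\Lambda$ by the classes induced from proper subgroups of $\Z_d$. Let $\Phi^+_j(d)$ and $\Phi^-_j(d)$ be its eigenspaces for the automorphism $g\mapsto g^{-1}$ of $\Z_d$. We write $\Phi_j^{(i)}(d)$ for $\Phi_j^+(d)$ if $i$ is even, and for $\Phi_j^-(d)$ if $i$ is odd.

(b) If $4\nmid d$, let $b_0(d)=1$ if $d$ divides $2n$ or $2(n-1)$, and let $b_i(d)=0$ in all other cases. If $4\mid d$, let
\[
b_0(d)=\sum_N\Bigl(\Bigl\lfloor\frac{2N}{d}\Bigr\rfloor+1\Bigr),\qquad
b_i(d)=\sum_N\max\Bigl(\frac{4N}{d}-2i,\,0\Bigr)\quad(i\geq1),
\]
where $N$ runs over the elements of $\{n,n-1\}$ for which $d\mid 4N$.
\end{defn}

\begin{thm}\label{th:main}
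Let $n\geq 3$.

(a) There are isomorphisms
\begin{align*}
K_{-1}(\Z G)\otimes\Lambda&\cong\bigoplus_{d\geq3}\Phi^+_{-1}(d)^{b_0(d)},\\
\widetilde K_0(\Z G)\otimes\Lambda&\cong\bigoplus_{d\geq3}\Phi^+_{0}(d)^{b_0(d)}\oplus\Phi^-_{-1}(d)^{b_1(d)},\\
\Wh(G)\otimes\Lambda&\cong\bigoplus_{d\geq3}\Phi^+_{1}(d)^{b_0(d)}\oplus\Phi^-_{0}(d)^{b_1(d)}\oplus\Phi^+_{-1}(d)^{b_2(d)}.
\end{align*}

(b) For all $q\in\Z$,
\[
K_q(\Z G)\otimes\Q\cong\Bigl(K_q(\Z[\Z_2])\oplus\bigoplus_{d\geq3}\bigoplus_{i\geq0}\Phi^{(i)}_{q-i}(d)^{b_i(d)}\Bigr)\otimes\Q .
\]
\end{thm}

The ranks of the groups $\Phi^\pm_j(d)$ are listed in Lemma~\ref{lem:ranks}, so part~(b) gives the rank of every $K$-group. Let $\pi(d)$ (resp.\ $\pi^+(d)$) be the number of primes dividing $d$ in the field $\Q(\zeta_d)$ (resp.\ in its maximal real subfield), and let $\varphi$ be Euler's function.

\begin{cor}\label{cor:ranks}
With all sums taken over $d\geq3$,
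\begin{align*}
\operatorname{rank}K_{-1}(\Z G)&=\textstyle\sum b_0(d)\,(\pi^+(d)-1),\\
\operatorname{rank}\widetilde K_0(\Z G)&=\textstyle\sum b_1(d)\,(\pi(d)-\pi^+(d)),\\
\operatorname{rank}\Wh(G)&=\textstyle\sum b_0(d)\,(\varphi(d)/2-1)+\sum b_2(d)\,(\pi^+(d)-1).
\end{align*}
\end{cor}

Our other two theorems concern the primes that are inverted in $\Lambda$.

\begin{thm}\label{th:torsion}
(a) For all $n\geq3$, $K_{-1}(\Z G)$ is the direct sum of a free Abelian group of finite rank and a finite $2$-group.

(b) For all $n\geq4$, each of $\widetilde K_0(\Z G)$ and $\Wh(G)$ has a direct summand that is an infinite elementary Abelian $2$-group.
\end{thm}

By a theorem of Swan, the map $\widetilde K_0(\Z\Gamma)\to\widetilde K_0(\Q\Gamma)$ is zero if $\Gamma$ is finite. The corresponding statement for arbitrary groups appears as a conjecture in~\cite{LR}, and was disproved by Lehner using an amalgam of two finite $2$-groups~\cite{Le}. It turns out that almost all of the groups $B_n(\rp)$ are counterexamples. We say that an odd square-free integer $u>1$ is \emph{admissible} if complex conjugation fixes no prime of $\Q(\zeta_u)$ dividing $2u$. For instance, $39$ is admissible.

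\begin{thm}\label{th:proj}
Suppose that $n$ or $n-1$ is equal to $uM$, where $u$ is admissible and $M\geq4$, and let $L=\lfloor M/2\rfloor$. Then the image of $\widetilde K_0(\Z G)\to\widetilde K_0(\Q G)$ contains an elementary Abelian $2$-group of rank $\lfloor (L+1)^2/4\rfloor-1$. In particular, this map is non-zero for a set of integers $n$ of natural density one.
\end{thm}

The proof makes use of a phenomenon brought to light in~\cite{GG}: a dicyclic group may embed in $G$ both as a maximal and as a non-maximal finite subgroup.

These results fall short of a complete integral computation. We do not determine the $2$-torsion of $K_{-1}(\Z G)$, nor the torsion of $\widetilde K_0(\Z G)$ and $\Wh(G)$ at the primes dividing $n(n-1)$.

In Section~\ref{sec:prelim}, we state the general results that we use. In Section~\ref{sec:cent}, we describe the finite subgroups of $G$ by means of symmetric configurations, and we compute the homology of the centralisers of the cyclic ones. The number of conjugacy classes of cyclic subgroups is already known, see~\cite{GG,BCG}. Theorem~\ref{th:main} is proved in Section~\ref{sec:main} by the method of L\"uck's Chern character~\cite{Lu}. Theorems~\ref{th:torsion} and~\ref{th:proj} are proved in Sections~\ref{sec:torsion} and~\ref{sec:proj}, and Section~\ref{sec:small} treats small values of $n$.

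\section{Preliminaries}\label{sec:prelim}

Let $\T$ be the Teichm\"uller space of $\rp$ with $n$ marked points. It is the fixed set of an involution of the Teichm\"uller space of the sphere with $2n$ marked points. The group $G$ acts properly and smoothly on $\T$, and the fixed set of each finite subgroup is non-empty and contractible~\cite{Ke,Wo}. So $\T$ is a classifying space for proper actions of $G$. We shall use the following facts.

\medskip\noindent\textbf{(A)} Mapping class groups of orientable surfaces satisfy the Farrell--Jones conjecture with coefficients~\cite{BB}. This property passes to subgroups and to extensions with finite kernel, so it holds for $G$ (see also~\cite{GJ2}). By~\cite{Ba}, for $R=\Z$ or $\Q$ there is a splitting
\begin{equation}\label{eq:FJ}
K_q(RG)\cong H^G_q(\T;\KK_R)\oplus\Nil_q(R),
\end{equation}
where $\Nil_q(R)$ is the relative term between the families of finite and of virtually cyclic subgroups. It vanishes if $R=\Q$, and also if $R=\Z$ and $q\leq-1$~\cite{LR,FJ}. The Nil groups of a virtually cyclic group vanish after inverting the orders of its finite subgroups~\cite{Gr}, so $\Nil_q(\Z)\otimes\Lambda=0$ for all $q$.

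\medskip\noindent\textbf{(B)} There is a spectral sequence converging to $H^G_{i+j}(\T;\KK_R)$ whose term $E^2_{ij}$ is the $i$th Bredon homology group of $\T$ with coefficients $F\mapsto K_j(RF)$~\cite{LR}. For $F$ finite, $K_j(\Q F)=0$ if $j\leq-1$, and $K_j(\Z F)=0$ if $j\leq-2$. The group $K_{-1}(\Z F)$ is finitely generated, and is torsion-free if $F$ is Abelian~\cite{Ca}. Hence
\begin{equation}\label{eq:colim}
K_{-1}(\Z G)\cong\colim_F K_{-1}(\Z F),\qquad K_0(\Q G)\cong\colim_F K_0(\Q F).
\end{equation}
The colimits are over the finite subgroups of $G$ and the homomorphisms between them induced by conjugation in $G$.

\medskip\noindent\textbf{(C)} Let $F$ be a finite group whose order is invertible in $\Lambda$. For a cyclic subgroup $C$, let $\Phi_j(C)$ be the summand of $K_j(\Z C)\otimes\Lambda$ cut out by the idempotent of the Burnside ring that corresponds to $C$. It is a canonical complement to the classes induced from proper subgroups. Induction gives an isomorphism
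\begin{equation}\label{eq:artin}
\bigoplus_{(C)}\Phi_j(C)_{N_F(C)}\cong K_j(\Z F)\otimes\Lambda,
\end{equation}
where the sum is over the conjugacy classes of cyclic subgroups of $F$, and the subscript denotes coinvariants. This is the splitting of Mackey functors combined with Artin induction, see~\cite{Lu,Sw}.

\medskip
We write $\Conf_k(W)$ for the space of $k$-element subsets of a manifold $W$, and $Y_{hH}$ for the Borel construction of an $H$-space $Y$.

\section{Conjugacy classes and centralisers of finite subgroups of $B_n(\rp)$}\label{sec:cent}

Let $X=\Conf_n(\rp)$, so that $G=\pi_1(X)$. The group $S$ of unit quaternions acts on $\rp$ by rotations, and on $X$ with finite stabilisers. Write the points of $\rp$ as $[h:w]$, where $h\in\mathbb R$ and $w\in\C$. We choose the coordinates so that the circle $T=\{e^{\mathbf i\theta}\}$ and the quaternion $\mathbf j$ act by
\[
e^{\mathbf i\theta}[h:w]=[h:e^{2i\theta}w],\qquad \mathbf j\,[h:w]=[-h:\bar w].
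\]
We call $[1:0]$ the \emph{pole}. Its complement is an open M\"obius band $\mathcal M$, whose \emph{core} is the circle $h=0$. We identify the complement of the core in $\mathcal M$ with $\C^*$ using the coordinate $w/h$.

\begin{lem}\label{lem:dict}
The conjugacy classes of finite subgroups $F$ of $G$ correspond bijectively to the $S$-conjugacy classes of pairs $(D,Y)$, where $D$ is a finite subgroup of $S$ and $Y$ is a component of $X^D$. If $F$ corresponds to $(D,Y)$, then $F\cong D$, and the following statements hold.

(a) The subgroups of $F$ correspond to the pairs $(D',Y')$, where $D'\subset D$ and $Y'\supset Y$. If $F$ is not maximal finite, then the stabiliser of some point of $Y$ contains $D$ strictly.

(b) If $D\subset T$ and $|D|\geq3$, then $BZ_G(F)\simeq Y_{hT}$. If further $\mathbf jY=Y$, then $N_G(F)/Z_G(F)$ has order $2$. Its generator inverts $F$, and acts on $H_*(Y_{hT})$ as $\mathbf j$ does.
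\end{lem}

\begin{proof}
Let $\mathcal D$ be the universal covering group of $\operatorname{Diff}(\rp)$. It contains $S$ as a deformation retract, and $S\backslash\mathcal D$ is the space of conformal structures on $\rp$~\cite{EE}. Let $\mathcal D_0$ be the identity component of the stabiliser of a base configuration. The universal cover of $X$ is $\widetilde X=\mathcal D/\mathcal D_0$. Since $\mathcal D_0$ acts freely on conformal structures, $S$ acts freely on $\widetilde X$, and the quotient is $\T$. This left action commutes with the right action of $G$.

If $\tilde x$ lies over $\T^F$, the equation $\psi(g)\tilde x=\tilde xg$ defines an injective homomorphism $\psi\colon F\to S$. Nearby homomorphisms from a finite group to $S$ are conjugate, and $\T^F$ is connected. So the conjugacy class of $\psi$ is independent of $\tilde x$. Fix $\psi$, let $D=\psi(F)$, and let
\[
\widetilde X_\psi=\{\tilde x\in\widetilde X\mid \psi(g)\tilde x=\tilde xg\text{ for all }g\in F\}.
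\]
This is a principal $Z_S(D)$-bundle over $\T^F$. The group $Z_S(D)$ is either connected or equal to $\{\pm1\}$, and $-1$ acts trivially on $X$. Hence the image $Y$ of $\widetilde X_\psi$ in $X$ is connected.

The preimage of $X^D$ in $\widetilde X$ is the disjoint union of the open and closed subsets $\widetilde X_{\psi'}$, where $\psi'$ runs over isomorphisms from subgroups of $G$ onto $D$. The group $G$ permutes these subsets by conjugation. Thus $Y=\widetilde X_\psi/Z_G(F)$ is a component of $X^D$, and we obtain the stated bijection. Part~(a) follows by restricting $\psi$, and by choosing $\tilde x$ over a point fixed by the larger subgroup.

In the situation of~(b), $Z_S(D)=T$, so $Y_{hT}\simeq(\T^F)_{hZ_G(F)}\simeq BZ_G(F)$. We have $N_S(D)=\langle T,\mathbf j\rangle$. If $\mathbf jY=Y$, the same argument identifies $BN_G(F)$ with $Y_{h\langle T,\mathbf j\rangle}$, which proves the last assertions.
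\end{proof}

Let $D\subset T$ have order $d\geq3$. It acts on $\rp$ through a group of rotations of order $m=d/\gcd(d,2)$. A $D$-invariant configuration has $N$ points in $\mathcal M$, where $N=n-1$ if it contains the pole, and $N=n$ otherwise. There are two cases.

\begin{enumerate}
\item[(i)] If $4\nmid d$, then $m$ is odd, and the rotations act freely on $\mathcal M$, with quotient a M\"obius band. There is one component of $X^D$ for each $N$ divisible by $m$, namely $Y\cong\Conf_{N/m}(\mathcal M)$.
\item[(ii)] If $4\mid d$, the orbits in the core have $m/2$ points, and those in $\C^*$ have $m$ points. The components are
\[
Y\cong\Conf_r(S^1)\times\Conf_k(\C^*),\qquad\text{where } r,k\geq0\text{ and }r+2k=4N/d.
\]
We say that the corresponding subgroup of $G$ has \emph{type} $(N,k)$.
\end{enumerate}
Each of these components is preserved by $\mathbf j$, and their number is $b_0(d)$.

\begin{lem}\label{lem:conf}
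Let $k\geq1$.

(a) The Poincar\'e polynomial of $\Conf_k(\C^*)$ is $(1+t)(1+t+\cdots+t^{k-1})$, and its homology has no odd torsion in degrees at most $2$. A reflection of $\C^*$ in a line through $0$ acts on the $i$th rational homology group by $(-1)^i$.

(b) The homology of $\Conf_k(\mathcal M)$ embeds in that of a circle, in all degrees with rational coefficients, and in degrees at most $2$ with coefficients in $\Z[1/2]$.
\end{lem}

\begin{proof}
(a) By~\cite{Go}, $H_i(\Conf_k(\C^*);\Z)\cong\bigoplus_{l=0}^kH_{i-l}(B_{k-l};\Z)$, where $B_s$ is the Artin braid group. The Poincar\'e polynomial of $B_s$ is $1$ if $s\leq1$ and $1+t$ if $s\geq2$, and its homology has no odd torsion in degrees at most $2$~\cite{Ar}. This gives the first two assertions. The ordered configuration space of $\C^*$ is the complement of a hyperplane arrangement. Its cohomology ring is generated by the winding number classes~\cite{Br}, each of which changes sign under a reflection. This gives the third.

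(b) By~\cite{Mc}, the homology of $\Conf_k(\mathcal M)$ is a direct summand of that of a component $\Gamma$ of the space of compactly supported sections of the fibrewise one-point compactification of the tangent bundle of $\mathcal M$. Regard $\mathcal M$ as a line bundle over its core. Then $\Gamma$ is a component of the space of sections of a bundle over the circle with fibre $\Omega S^2$. The monodromy $\tau$ reverses loops and applies a reflection of $S^2$. It therefore acts by $+1$ on $\pi_1(\Omega S^2)=\pi_2(S^2)$, and by $-1$ on $\pi_2(\Omega S^2)=\pi_3(S^2)$. Consider the exact sequence
\[
\pi_{i+1}(\Omega S^2)\xrightarrow{\tau-1}\pi_{i+1}(\Omega S^2)\to\pi_i(\Gamma)\to\pi_i(\Omega S^2)\xrightarrow{\tau-1}\pi_i(\Omega S^2).
\]
It shows that $\pi_1(\Gamma)\cong\Z\times\Z_2$, that $\pi_2(\Gamma)$ is a quotient of $\pi_4(S^2)=\Z_2$, and that the higher homotopy groups are finite. So the map $\Gamma\to S^1$ that induces the projection onto $\Z$ is a homology isomorphism in the stated ranges.
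\end{proof}

\begin{prop}\label{prop:cent}
Let $C$ be a cyclic subgroup of $G$ of order $d\geq3$.

(a) The $\Lambda$-module $H_i(Z_G(C);\Lambda)$ is free for $i\leq2$. The generator of $N_G(C)/Z_G(C)\cong\Z_2$ acts by $(-1)^i$ on these modules, and on $H_i(Z_G(C);\Q)$ for all $i$.

(b) The Poincar\'e polynomial of $Z_G(C)$ is $1$ if $4\nmid d$ or if $k=0$. If $k\geq1$, it is $1+t+\cdots+t^{k-1}$ when $r=0$, and $(1+t)(1+t+\cdots+t^{k-1})$ when $r>0$.

(c) The sum of the $i$th Betti numbers of $Z_G(C)$, over the conjugacy classes of cyclic subgroups of order $d$, is $b_i(d)$.

\noindent Moreover, $G$ is rationally acyclic.
\end{prop}

\begin{proof}
Let $Y$ be the component that corresponds to $C$. The product of $w/\bar w$ over the $N$ points that lie in $\mathcal M$ defines a map $Y\to S^1$. Its restriction to a $T$-orbit has degree $4N$, which is a unit of $\Lambda$. By the Leray--Hirsch theorem,
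\[
H_i(Y;\Lambda)\cong H_i(Y_{hT};\Lambda)\oplus H_{i-1}(Y_{hT};\Lambda),
\]
and the $\mathbf j$-equivariant map $H_i(Y;\Lambda)\to H_i(Y_{hT};\Lambda)$ is surjective. If $r>0$, then $\Conf_r(S^1)$ is homotopy equivalent to a circle, on which $\mathbf j$ has degree $-1$. Parts~(a) and~(b) now follow from Lemmas~\ref{lem:dict}(b) and~\ref{lem:conf}.

For~(c), we may suppose that $4\mid d$ and $i\geq1$. Fix $N$, and let $M=4N/d$. A type with $k<M/2$ contributes $2$ if $k>i$, contributes $1$ if $k=i$, and contributes $0$ otherwise. If $M$ is even, the type $k=M/2$ contributes $1$ if $k>i$, and $0$ otherwise. For either parity of $M$, the total is $\max(M-2i,0)$.

Finally, $X$ has the rational homology of $S^3$~\cite{Kn}, and up to homotopy it is a principal $S$-bundle over $BG$. The rational homology of $G$ vanishes above the dimension of $\T$. If $e$ is its top degree, then $H_{e+3}(X;\Q)\neq0$, so $e=0$.
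\end{proof}

\section{The $K$-groups after inverting $n(n-1)$}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We tensor all groups with $\Lambda$. By~(A), the spectral sequence of~(B) then converges to $K_*(\Z G)\otimes\Lambda$. For a finite subgroup $F$, equation~\eqref{eq:artin} may be written as an isomorphism
\[
\bigoplus_{(C)}\Lambda[(G/F)^C]\otimes_{\Lambda[N_G(C)]}\Phi_j(C)\cong K_j(\Z F)\otimes\Lambda
\]
that is natural in $G/F$. Here the sum is over the $G$-conjugacy classes of finite cyclic subgroups. The space $\T^C$ is contractible, and $N_G(C)$ acts on it with stabilisers of invertible order. Therefore
\begin{equation}\label{eq:E2}
E^2_{ij}\cong\bigoplus_{(C)}H_i(N_G(C);\Phi_j(C))\cong\bigoplus_{(C)}H_i(Z_G(C);\Phi_j(C))_{N_G(C)/Z_G(C)}.
\end{equation}

We claim that in total degrees at most $1$, there are no differentials, incoming or outgoing, and no extension problems. For each $C$, take the multiplication $C\times Z_G(C)\to G$ and an equivariant cellular map $EZ_G(C)\to\T^C$. They induce a map
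\[
H_*(BZ_G(C);\KK(\Z C))\otimes\Lambda\to H^G_*(\T;\KK_\Z)\otimes\Lambda
\]
and a map of the corresponding spectral sequences. On the summand $H_i(Z_G(C);\Phi_j(C))$ of the $E^2$-term of the source, this is the projection onto the coinvariants in~\eqref{eq:E2}. So these maps are jointly surjective on $E^2$.

Stable cohomology operations of degrees $2$ and $3$ vanish once $2$ is inverted. The Postnikov section of $\KK(\Z C)[1/2]$ in degrees $-1$, $0$ and $1$ is thus a product of Eilenberg--Mac\,Lane spectra. It follows that every differential in the source that lands in total degree at most $1$ is zero. By surjectivity, and induction on the page, the same holds in the target. The product decomposition also lifts $H_i(Z_G(C);\Phi_j(C))$ to the abutment whenever $i+j\leq1$. The group $N_G(C)/Z_G(C)$ has order at most $2$, so its invariants map isomorphically to its coinvariants. Restricting the lifts to the invariants splits the filtration of the target, which proves the claim. Rationally, every spectrum is a product of Eilenberg--Mac\,Lane spectra, and the argument applies in all degrees.

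By Proposition~\ref{prop:cent}, the subgroups of order $d\geq3$ contribute $\Phi^{(i)}_j(d)^{b_i(d)}$ to~\eqref{eq:E2}. This holds over $\Lambda$ for $i\leq2$, and over $\Q$ for all $i$.

The two remaining subgroups are the trivial group and the centre. As $G$ is rationally acyclic, they contribute $K_q(\Z[\Z_2])\otimes\Q$ to part~(b). The Abelianisation of $G$ is $\Z_2\oplus\Z_2$~\cite[Section~2]{GG}, and the groups $K_{-1}$, $\widetilde K_0$ and $\Wh$ vanish for $\Z_2$. So over $\Lambda$, their only contribution in degrees at most $1$ is $K_0(\Z)\otimes\Lambda$, and $K_1(\Z G)\otimes\Lambda=\Wh(G)\otimes\Lambda$. This proves part~(a).
\end{proof}

Corollary~\ref{cor:ranks} is a consequence of the following lemma.

\begin{lem}\label{lem:ranks}
Let $d\geq3$. The ranks of $\Phi^\pm_j(d)$ are given by the following table, and are zero for all other $j$.
\[
\begin{array}{|c||c|c|c|c|}\hline
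j&-1&1&3,7,11,\ldots&5,9,13,\ldots\\\hline\hline
\Phi^+_j(d)&\pi^+(d)-1&\varphi(d)/2-1&0&\varphi(d)/2\\\hline
\Phi^-_j(d)&\pi(d)-\pi^+(d)&0&\varphi(d)/2&0\\\hline
\end{array}
\]
\end{lem}

\begin{proof}
We work with rational vector spaces with involution. By~\eqref{eq:artin}, $K_j(\Z[\Z_d])$ is the sum of the $\Phi_j(\Z_e)$ for $e\mid d$. Since $\widetilde K_0(\Z[\Z_d])$ is finite, $\Phi_0(d)$ has rank $0$.

If $j\geq1$, then $K_j(\Z[\Z_d])$ is rationally the sum of the $K_j(\Z[\zeta_e])$ for $e\mid d$, and the involution is complex conjugation. By induction on $d$, $\Phi_j(d)$ is rationally isomorphic to $K_j(\Z[\zeta_d])$. The ranks then follow from the theorems of Dirichlet and Borel~\cite{Bo}, applied to $\Q(\zeta_d)$ and to its real subfield.

For $j=-1$, we use the exact sequence of~\cite{Ca}:
\[
0\to\widetilde K_0(\Q[\Z_d])\to\bigoplus_{\ell\mid d}K_0(\widehat\Q_\ell[\Z_d])/K_0(\widehat\Z_\ell[\Z_d])\to K_{-1}(\Z[\Z_d])\to0 .
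\]
Rationally, the summand indexed by the prime $\ell$ is the permutation module on the primes above $\ell$ of the fields $\Q(\zeta_e)$, where $\ell\mid e\mid d$. The first term has one trivial summand for each divisor $e>1$. By induction, $\Phi_{-1}(d)$ is the permutation module on the primes of $\Q(\zeta_d)$ dividing $d$, with one trivial summand removed.
\end{proof}

\section{Torsion in the lower $K$-groups}\label{sec:torsion}

\begin{proof}[Proof of Theorem~\ref{th:torsion}]
(a) By Lemma~\ref{lem:dict}, $G$ has finitely many conjugacy classes of finite subgroups. So $K_{-1}(\Z G)$ is finitely generated by~\eqref{eq:colim}. Let $p$ be an odd prime, and localise at $p$. By Dress induction, the colimit may be taken over the $p$-hyperelementary subgroups~\cite{BL}. Such subgroups of $S$ are cyclic.

For $e$ odd, let $\Psi_a(e)$ be the summand of $K_{-1}(\Z[\Z_{2^a}\times\Z_e])_{(p)}$ cut out by the idempotent that corresponds to $\Z_{2^a}$ in the Burnside ring of $\Z_{2^a}$. It is torsion-free by~(B). Since $2$ is invertible, induction gives a natural decomposition
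\[
K_{-1}(\Z[\Z_{2^c}\times\Z_e])_{(p)}\cong\bigoplus_{a\leq c}\Psi_a(e).
\]
The colimit is thus a direct sum over $a$. Its $a$th term is the colimit of $\Psi_a$ over the cyclic subgroups whose Sylow $2$-subgroup has order exactly $2^a$.

Suppose that $a\geq2$. If a subgroup of order $2^ae$ has type $(N,k')$, its Sylow $2$-subgroup has type $(N,ek')$. Fix the latter type $(N,k)$, and let $g$ be the odd part of $\gcd(N,k)$. The subgroups in question then form one conjugacy class for each divisor $e$ of $g$, and each is conjugate into the one of order $2^ag$. By Lemma~\ref{lem:dict}(b), the conjugating homomorphism is unique up to inversion. So these subgroups contribute the coinvariants of $\Psi_a(g)$ under inversion. This is a direct summand of $\Psi_a(g)$, and hence is torsion-free.

If $a\leq1$, we may discard the subgroup of order $2^a$, since its $K_{-1}$ is zero. The same argument then applies with $g$ equal to the odd part of $n$, and to the odd part of $n-1$. Therefore $K_{-1}(\Z G)$ has no $p$-torsion.

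(b) We first find an element $g\in G$ of infinite order such that the commensurator of $\langle g\rangle$ is isomorphic to $\Z\times\Z_4$. Let $k=\lfloor n/2\rfloor\geq2$. Take a base configuration that is disjoint from the core and invariant under the half-turn about the pole. Let $C\cong\Z_4$ be the corresponding subgroup, and let $G_0$ be the stabiliser in $G$ of the isotopy class of the core.

Cutting along the core gives a homomorphism from $G_0$ to the extended mapping class group of the plane with $n$ marked points, whose kernel is the centre of $G$. So $G_0$ acts acylindrically on the curve graph of the $(n+1)$-punctured sphere~\cite{Bw}. The centraliser $H$ of $C$ in $G_0$ contains lifts of all pure mapping classes of the quotient sphere, whose marked points are $0$, $\infty$ and $k$ other points. Since $k+2\geq4$, the subgroup $H$ is non-elementary.

Let $E$ be the maximal finite subgroup of $G_0$ normalised by $H$. It contains $C$, and we claim that $E=C$. The image of $E$ is realised by a cyclic or dihedral group of isometries of the plane. It therefore centralises the half-turn, and acts on the quotient sphere. A finite-index subgroup of $H$ centralises $E$, so each element of $E$ commutes on the quotient with a non-zero power of every Dehn twist. It thus preserves the orientation and every isotopy class of curves. As it also fixes $\infty$, it is trivial on the quotient, which proves the claim.

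By~\cite[Section~5]{AMS}, there is a loxodromic element $g\in H$ such that the commensurator of $\langle g\rangle$ in $G_0$ is $\langle g\rangle\times E$. This element is pseudo-Anosov on the complement of the core, so the core is its only periodic isotopy class of essential curves. Any element of $G$ that commensurates $\langle g\rangle$ therefore lies in $G_0$. Hence the commensurator in $G$ is $V=\langle g\rangle\times C$.

By~\cite{LW}, $\Nil_q(\Z)$ is a direct sum indexed by the conjugacy classes of commensurability classes of infinite cyclic subgroups. Since $V$ is virtually cyclic, the summand indexed by $\langle g\rangle$ is the relative term of $V$ itself, which is $NK_q(\Z[\Z_4])^2$. For $q=0,1$, this is an infinite elementary Abelian $2$-group~\cite{We}. The subgroups by which we divide to obtain $\widetilde K_0$ and $\Wh$ lie in the first summand of~\eqref{eq:FJ}, and the result follows.
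\end{proof}

\section{Maximal dicyclic subgroups and projective modules}\label{sec:proj}

In this section, $N\in\{n,n-1\}$ is equal to $uM$, where $u>1$ is odd and $M\geq4$. We set $L=\lfloor M/2\rfloor$, and
\[
I=\{(a,b)\in\Z^2\mid a>b\geq0,\ 2\leq a+b\leq L\}.
\]
This set has $\sum_{k=2}^L\lceil k/2\rceil=\lfloor(L+1)^2/4\rfloor-1$ elements.

\begin{prop}\label{prop:max}
There exist dicyclic subgroups $F_\alpha$ and $F'_\alpha$ of $G$ of order $8u$, for $\alpha\in I$, with the following properties.

(a) Each $F_\alpha$ is a maximal finite subgroup of $G$.

(b) The $F_\alpha$ are pairwise non-conjugate, and none is conjugate to any $F'_\beta$.

(c) The groups $F_\alpha$ and $F'_\alpha$ have the same cyclic subgroup $C_\alpha$ of order $4u$.
\end{prop}

\begin{proof}
Let $D=\langle e^{2\pi\mathbf i/4u},\mathbf j\rangle$. It acts on $\C^*$ as a dihedral group with $2u$ mirror lines. The $4u$ rays of these lines form two orbits. A point on a ray has an orbit of size $2u$, and any other point of $\C^*$ has an orbit of size $4u$.

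To a $D$-invariant configuration, associate the triple $(a,b,f)$, where $a$ and $b$ count its orbits on the two families of rays, and $f$ counts its other orbits in $\C^*$. This triple is constant on each component of $X^D$, and the normaliser of $D$ can only exchange $a$ and $b$. Any triple with $k=a+b+2f\leq L$ is realised. Indeed, it suffices to add a regular $u(M-2k)$-gon on the core, with a vertex at $[0:1]$ if it is non-empty, and to add the pole if $N=n-1$.

Let $\alpha=(a,b)\in I$ and $k=a+b$. Let $F_\alpha$ and $F'_\alpha$ correspond, by Lemma~\ref{lem:dict}, to components with triples $(a,b,0)$ and $(k-2,0,1)$ respectively. Then~(b) holds. The cyclic subgroups of order $4u$ both have type $(N,k)$, so we obtain~(c) after conjugating $F'_\alpha$.

Suppose that $F_\alpha$ is not maximal. By Lemma~\ref{lem:dict}(a), some configuration with triple $(a,b,0)$ has a stabiliser that contains $D$ with index $e\geq2$. Since $4u>10$, this stabiliser is not binary polyhedral, so it is dicyclic with the same axis. The part of the configuration in $\C^*$ is thus invariant under the rotation of angle $2\pi/2ue$. As it is non-empty and lies on the $4u$ rays, we have $e=2$. But this rotation then exchanges the two families of rays, so $a=b$, a contradiction.
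\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:proj}]
Suppose that $u$ is admissible, and let $R=\Z[1/2u]$. For $\alpha\in I$, choose a surjection from $C_\alpha$ onto the group of $u$th roots of unity. Let $C_\alpha$ act on $R[\zeta_u]$ by multiplication through this surjection. Let a chosen element of $F_\alpha\setminus C_\alpha$ act by complex conjugation. This defines an $R[F_\alpha]$-module $V_\alpha$, which is projective since $8u$ is invertible in $R$. Define the $R[F'_\alpha]$-module $V'_\alpha$ in the same way, with the same surjection. Let
\[
x_\alpha=[\Ind_{F_\alpha}^GV_\alpha]-[\Ind_{F'_\alpha}^GV'_\alpha]\in K_0(RG).
\]

\emph{The class $x_\alpha$ lifts to $K_0(\Z G)$.} Let $\ell$ be a prime dividing $2u$. The module $V_\alpha\otimes\widehat\Q_\ell$ is the sum of the completions of $\Q(\zeta_u)$ at the primes above $\ell$. By admissibility, complex conjugation permutes these primes freely. Choose one prime from each pair, and let $W$ be the sum of the chosen completions. Then
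\[
V_\alpha\otimes\widehat\Q_\ell\cong\Ind_{C_\alpha}^{F_\alpha}W\quad\text{and}\quad V'_\alpha\otimes\widehat\Q_\ell\cong\Ind_{C_\alpha}^{F'_\alpha}W .
\]
Hence $x_\alpha$ maps to zero in $K_0(\widehat\Q_\ell G)$. The localisation--completion square for the central element $2u$ gives an exact sequence
\[
K_0(\Z G)\to K_0(RG)\oplus\bigoplus_{\ell\mid2u}K_0(\widehat\Z_\ell G)\to\bigoplus_{\ell\mid2u}K_0(\widehat\Q_\ell G),
\]
see~\cite[V.7]{Kb}. So $(x_\alpha,0)$ lifts to $K_0(\Z G)$.

\emph{The image $y_\alpha$ of $x_\alpha$ in $\widetilde K_0(\Q G)$ satisfies $2y_\alpha=0$.} By Galois descent, the $\Q[F_\alpha]$-module induced from the $\Q[C_\alpha]$-module $\Q(\zeta_u)$ is the sum of two copies of $V_\alpha\otimes\Q$. The same holds for $F'_\alpha$, and the assertion follows by inducing to $G$.

\emph{The classes $y_\alpha$ are linearly independent over $\Z_2$.} Let $U$ be the subgroup of $F_\alpha$ of order $u$. It is normal, cyclic and of index $8$. A rational character $\chi$ of $F_\alpha$ takes the same integer value on all generators of $U$. Let $\lambda_\alpha(\chi)$ be this value modulo $2$. The homomorphism $\lambda_\alpha\colon K_0(\Q F_\alpha)\to\Z_2$ is invariant under automorphisms of $F_\alpha$.

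Suppose that $\chi$ is induced from a rational character $\chi'$ of a proper subgroup $F$. If $U\not\subset F$, then $\chi$ vanishes on the generators of $U$. If $U\subset F$, then its value there is $[F_\alpha:F]$ times that of $\chi'$, and this index is even. In both cases, $\lambda_\alpha(\chi)=0$.

Transport $\lambda_\alpha$ to the conjugates of $F_\alpha$, and define it to be zero for all other finite subgroups. Since $F_\alpha$ is maximal, these homomorphisms are compatible with induction. By~\eqref{eq:colim}, they define a homomorphism $K_0(\Q G)\to\Z_2$. It vanishes on free modules, so it factors through $\widetilde K_0(\Q G)$.

The trace of a generator of $U$ on $\Q(\zeta_u)$ is $\pm1$, because $u$ is square-free. By Proposition~\ref{prop:max}(b), $\lambda_\alpha(y_\beta)$ is therefore $1$ if $\alpha=\beta$ and $0$ otherwise. This proves the first statement of the theorem.

\emph{The density statement.} A prime of $\Q(\zeta_u)$ above $\ell$ is fixed by complex conjugation if and only if $-1$ is a power of $\ell$ modulo the prime-to-$\ell$ part of $u$. Let $q\equiv7\bmod 8$ be a prime, so that $2$ has odd order modulo $q$. Let $\mathcal P_q$ be the set of primes $p\equiv5\bmod8$ that split completely in $\Q(\zeta_{4q},q^{1/4})$. The maximal Abelian subfield of this field is $\Q(\zeta_{4q})$, which does not contain $\sqrt2$. So $\mathcal P_q$ has positive density by Chebotarev's theorem.

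If $p\in\mathcal P_q$, then $p\equiv1\bmod q$, and the order of $q$ modulo $p$ divides the odd number $(p-1)/4$. Hence $pq$ is admissible. Since $\sum_{p\in\mathcal P_q}1/p$ diverges, almost every multiple of $q$ is divisible by some $p\in\mathcal P_q$, with $n/pq\geq4$. The sum of the reciprocals of the primes $q\equiv7\bmod8$ also diverges, and so almost every integer $n$ satisfies the hypothesis of the theorem.
\end{proof}

\section{The $K$-groups for small values of $n$}\label{sec:small}

Theorem~\ref{th:main} and Lemma~\ref{lem:ranks} give the following ranks.
\[
\begin{array}{|c||c|c|c|c|c|c|}\hline
n&3&4&5&6&7&8\\\hline\hline
K_{-1}(\Z G)&2&2&2&6&6&2\\\hline
\widetilde K_0(\Z G)&0&0&0&0&0&0\\\hline
\Wh(G)&2&6&10&12&16&25\\\hline
K_4(\Z G)&1&3&5&9&11&15\\\hline
\end{array}
\]
For a finite group, $\widetilde K_0$ and $K_4$ are finite. For $G$, their elements of infinite order come from the homology of centralisers. The least multiple $d$ of $4$ for which $\pi(d)\neq\pi^+(d)$ is $20$. So $\widetilde K_0(\Z G)$ is a torsion group for $n\leq14$, and it has rank $1$ for $n=15$. With $u=39$ and $M=4$, Theorem~\ref{th:proj} applies to $B_{156}(\rp)$ and $B_{157}(\rp)$.

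\end{document}
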